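\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\sll}{s\ell}
\newcommand{\gll}{g\ell}
\newcommand{\pt}{\partial}
\newcommand{\hpt}{\widehat\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\bE}{\bar E}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Singular vectors in arbitrary induced $E(3,6)$-modules.]
{The exceptional Lie superalgebra $E(3,6)$: singular vectors for an arbitrary inducing module.}
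\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kac and Rudakov classified the singular vectors of the $E(3,6)$-modules induced from finite-dimensional irreducible modules over $\g_0=\sll(3)\oplus\sll(2)\oplus\gll(1)$. We obtain the classification for an arbitrary $\g_0$-module: all non-trivial singular vectors come from seven explicit universal modules. As a consequence we classify and construct, in terms of irreducible $\g_0$-modules, all irreducible continuous $E(3,6)$-modules in which the hypercharge has an eigenvector.
\end{abstract}

\maketitle

\section{Introduction.}

The Lie superalgebra $L=E(3,6)$ is one of the five exceptional infinite-dimensional simple linearly compact Lie superalgebras [1, 2]. Its representations are studied through the modules $M(V)$ induced from modules $V$ over the zero degree component $\g_0=\sll(3)\oplus\sll(2)\oplus\gll(1)$. The basic problem is to find the singular vectors of $M(V)$.

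Kac and Rudakov [3, 4, 5] solved it for finite-dimensional irreducible $V$, and so described the $L_0$-locally finite irreducible modules. The work of Cantarini, Caselli and Kac on $E(5,10)$, $E(4,4)$ and $E(3,8)$ [8, 9, 10] is also concerned with finite-dimensional $V$. Grozman, Leites and Shchepochkina [7] admitted infinite-dimensional irreducible highest weight modules. With a computer they listed singular vectors of low degree for several exceptional superalgebras, $E(3,6)$ among them, and they pointed out that reducible $V$ ought to be treated as well.

Here we remove all hypotheses on $V$. It need not be finite-dimensional, irreducible, or a weight module. The main result, Theorem~\ref{T:main}, gives seven $\g_0$-modules $K$ and finite-dimensional spaces $\Sigma_K\subset M(K)$ such that the space of singular vectors of positive degree in $M(V)$ is
\[
\textstyle\bigoplus_K\ \Sigma_K\otimes\Hom_{\g_0}(K,V)
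\]
for every $V$. In degrees at least three the proof uses the theorem of [5] as an input.

In Section~\ref{S:irr} we decide when $M(V)$ is irreducible and construct its irreducible quotient. We show that these quotients exhaust the irreducible continuous modules in which the hypercharge has an eigenvector. The remaining continuous modules are not classified here. An example shows that for them the description by unique irreducible quotients breaks down.

The ground field is $\CC$. Modules that differ by a change of parity are not distinguished.

\section{Notations and known facts on $E(3,6)$.}

We use the realization of $L=\prod_{j\ge-2}\g_j$ inside $E(5,10)$, by divergence free vector fields and closed $2$-forms in $x_1,x_2,x_3,z_+,z_-$ (see [1, 3]). The indices $i,j,k,l,s$ run over $1,2,3$, and $a,b,c$ over $+,-$. The symbols $\ep_{ijk}$, $\ep^{ab}$ are skew, with $\ep_{123}=\ep^{+-}=1$. Put
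\begin{gather*}
E_{ij}=x_i\pt_j,\quad F_{ab}=z_a\pt_b,\quad E=\textstyle\sum E_{ii},\quad F=\sum F_{aa},\quad \bE_{ij}=E_{ij}-\tfrac13\delta_{ij}E,\\
e=F_{+-},\quad f=F_{-+},\quad h=F_{++}-F_{--},\quad Y=\tfrac23E-F .
\end{gather*}
Then $\g_0$ is spanned by $\sll(3)=\langle\bE_{ij}\rangle$, $\sll(2)=\langle e,f,h\rangle$ and the hypercharge $Y$, which acts on $\g_j$ by $j/3$. The Casimir elements are normalized as
\[
\Omega=\tfrac32\textstyle\sum\bE_{ij}\bE_{ji},\qquad \kappa=h^2+2h+4fe .
\]
We write $\CC^3=\langle x_i\rangle$ and $\CC^{3*}=\langle\pt_i\rangle$. On both of them $\Omega=4$.

The even part of $L$ is $W_3\ltimes(\CC[[x]]\otimes\sll(2))$, where a vector field $D\in W_3$ is realized as $D-\frac12(\operatorname{div}D)F$. The space $\g_{-2}$ has the basis $\pt_i$, written $\hpt_i$ inside $U(L)$. It acts by differentiating the coefficients, so
\begin{equation}\label{eq:onto}
[\pt,\g_{2j+2}]=\g_{2j}\qquad\text{for }0\ne\pt\in\g_{-2}.
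\end{equation}
The odd part is spanned by the forms $\theta^a=-d(z_a\theta)$, where $\theta$ is a $1$-form in the $x_i$. In particular $d_i^a=(dx_i)^a$ and $X^a_{ij}=(x_i\,dx_j)^a$ are bases of $\g_{-1}$ and $\g_1$, and
\begin{equation}\label{eq:br}
\begin{gathered}
{}[d_j^a,d_k^b]=-\ep^{ab}\textstyle\sum_i\ep_{ijk}\hpt_i,\qquad [X_{ij}^a,\hpt_k]=-\delta_{ik}d_j^a,\\
[X_{ij}^a,d_k^b]=-\ep^{ab}\textstyle\sum_l\ep_{jkl}E_{il}-\ep_{ijk}\sum_c\ep^{bc}F_{ac}.
\end{gathered}
\end{equation}
The space $\g_1$ generates $L_+=\prod_{j>0}\g_j$. It is the sum of two irreducible $\g_0$-modules $\g_1'$ and $\g_1''$, symmetric and skew in $i,j$. Their lowest weight vectors are $e_0^-=X^-_{33}$ and $e_0=X^-_{32}-X^-_{23}$. The non-zero brackets of these two vectors with the $d_i^a$ are
\begin{equation}\label{eq:e0}
\begin{gathered}
{}[e_0^-,d_1^+]=E_{32},\qquad [e_0^-,d_2^+]=-E_{31},\\
[e_0,d_1^+]=h_0,\quad [e_0,d_2^+]=E_{21},\quad [e_0,d_3^+]=E_{31},\quad [e_0,d_1^-]=-2f,
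\end{gathered}
\end{equation}
where $h_0=-E_{22}-E_{33}+2F_{--}=\bE_{11}-Y-h$.

The group $SL(3)\times SL(2)$ of unimodular changes of the $x_i$ and of the $z_a$ acts on $L$. We say that a relation holds \emph{in all coordinates} if it holds after each such change. Thus a vector is killed by $\g_1'$ (resp. $\g_1''$) if and only if it is killed by $e_0^-$ (resp. $e_0$) in all coordinates. No group action on modules is assumed.

Let $L_-=\g_{-2}\oplus\g_{-1}$ and $L_0=\g_0\oplus L_+$. Let $U_\nu$ be the component of degree $-\nu$ in $U(L_-)$. Any $\g_0$-module $V$ is an $L_0$-module with $L_+V=0$, and we put
\[
M(V)=U(L)\otimes_{U(L_0)}V=\textstyle\bigoplus_{\nu\ge0}U_\nu\otimes V .
\]
Vectors of $U_\nu\otimes V$ have \emph{degree} $\nu$. A vector is \emph{singular} if $L_+$ kills it. Adapting [5], we call it \emph{semi-singular} if $\g_1'$ kills it. Neither notion includes a highest weight condition. The singular vectors of degree $\nu$ form a $\g_0$-module $\Sing_\nu(V)$.

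For a linear map $\ph:K\to V$ and $w\in M(K)$ we write $\ph(w)$ for $(1\otimes\ph)w$. We write $\Omega_V,\kappa_V,Y_V$ for $1\otimes\Omega$, $1\otimes\kappa$, $1\otimes Y$. These are endomorphisms of $M(V)$.

\begin{Remark}\label{R:ad}
By \eqref{eq:br} we have $[\g_1',\g_{-1}]\subset\sll(3)$. Hence semi-singularity depends only on the action of $\sll(3)$ on $V$. Replacing the action of $\sll(2)$ on $V$ by zero, we see that the space of semi-singular vectors is stable under the action of $\sll(2)$ on the factor $U_\nu$ alone.
\end{Remark}

Let $V(p,q;r;y)$ be the irreducible $\g_0$-module with highest weight $(p,q)$ for $\sll(3)$ and $r$ for $\sll(2)$, on which $Y=y$. All four parameters are complex numbers. Write $U_3=R\oplus R'$, where $R$ is the four-dimensional $\sll(2)$-module generated by $d_1^+d_2^+d_3^+$ and $R'$ is the sum of the two-dimensional submodules. We need the following part of [5, Theorem 9.4], see also [4, Theorems 1.2 and 2.10].

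\begin{Theorem}[Kac--Rudakov]\label{T:KR}
Let $V=V(p,q;r;y)$ be finite-dimensional.

{\rm(a)} $M(V)$ is reducible if and only if either $q=0$ and $y\in\{\frac23p-r,\ \frac23p+r+2\}$, or $p=0$ and $y\in\{-\frac23q-r-2,\ -\frac23q+r\}$.

{\rm(b)} $\Sing_3(V)\subset R\otimes V$.

{\rm(c)} The only non-zero spaces $\Sing_\nu(V)$ with $\nu\ge4$ are
\begin{align*}
\Sing_4(K_4)&\cong V(0,0;2;-2), & K_4&=V(0,1;0;-\tfrac23),\\
\Sing_4(K_4')&\cong V(1,0;0;\tfrac23), & K_4'&=V(0,0;2;2),\\
\Sing_6(K_6)&\cong V(0,0;1;-1), & K_6&=V(0,0;1;1).
\end{align*}
\end{Theorem}

\section{Coefficient modules and symbols.}

Highest weight vectors are not available in a general $V$, so we work with the equations themselves.

\begin{Definition}
Let $\mathfrak a$ be a finite-dimensional Lie algebra and $A$ a finite-dimensional space with a basis $u_\mu$. A \emph{system} is a set of equations
\[
\textstyle\sum_\mu(g_\mu+c_\mu)v_\mu=0\qquad(g_\mu\in\mathfrak a,\ c_\mu\in\CC)
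\]
for a vector $w=\sum u_\mu\otimes v_\mu\in A\otimes V$, where $V$ is any $\mathfrak a$-module. Its \emph{coefficient module} $C$ is the $\mathfrak a$-module with generators $v_\mu$ and these relations. Its \emph{symbol} at $\chi\in\mathfrak a^*$ is the set of equations $\sum\chi(g_\mu)\lambda_\mu=0$ for $\sum\lambda_\mu u_\mu\in A$.
\end{Definition}

There is a universal solution $w_C\in A\otimes C$, and $\ph\mapsto\ph(w_C)$ identifies $\Hom_{\mathfrak a}(C,V)$ with the space of solutions in $A\otimes V$. The next lemma is the usual argument with associated varieties.

\begin{Lemma}\label{L:fin}
If the symbol has no non-zero solution at any $\chi\ne0$, then $\dim C<\infty$.
\end{Lemma}
\begin{proof}
Filter $C$ by applying the PBW filtration of $U(\mathfrak a)$ to the generators. Then $\operatorname{gr}C$ is a finitely generated $S(\mathfrak a)$-module in which $\sum g_\mu v_\mu=0$. Its fibre at each $\chi\neq0$ vanishes. So it is supported at the origin, and is finite-dimensional.
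\end{proof}

For homogeneous $X\in L_+$ and $y_1,\dots,y_r\in L_-$ we have
\begin{equation}\label{eq:move}
Xy_1\cdots y_r=\sum_{I=\{i_1<\dots<i_t\}}\pm\Big(\prod_{i\notin I}y_i\Big)\,[\dots[X,y_{i_1}],\dots,y_{i_t}].
\end{equation}
Hence $\Sing_\nu(V)$ is defined by a system with $\mathfrak a=\g_0$ and $A=U_\nu$. Extend $\chi\in\g_0^*$ by zero to the other $\g_j$. The symbol is obtained by applying $\chi$ to the brackets in \eqref{eq:move}. Put
\[
N_\chi=\{d\in\g_{-1}\mid\chi([\g_1,d])=0\}.
\]

\begin{Proposition}\label{P:symb}
Let $\chi\ne0$. Then $N_\chi$ is abelian and $\dim N_\chi\le3$. If $\dim N_\chi=3$, it is $SL(2)$-conjugate to $\langle d_1^+,d_2^+,d_3^+\rangle$. The solutions of the symbol of $\Sing_\nu$ at $\chi$ form the subspace $\Lambda^\nu N_\chi\subset U_\nu$.
\end{Proposition}
\begin{proof}
For $d\in N_\chi$ the Jacobi identity gives $\chi([\g_2,[d,d]])=0$. So $[d,d]=0$ by \eqref{eq:onto}. By \eqref{eq:br} this means that $d\in\CC^3\otimes\CC^2$ has rank at most one. All tensors in a linear space of such tensors have a common factor, which proves the statements on $N_\chi$.

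Elements of $\Lambda^\nu N_\chi$ solve the symbol by \eqref{eq:move}. Conversely, let $u$ be a solution, and let $\bar u\in S(\g_{-2})\otimes\Lambda(\g_{-1})$ be its PBW leading term. The terms with $|I|=1$ show that $\bar u$ is killed by the derivations defined by the linear forms $y\mapsto\chi([X,y])$. For $X\in\g_2$ these forms span $\g_{-2}^*$, by \eqref{eq:onto}. For $X\in\g_1$ they span the annihilator of $N_\chi$ in $\g_{-1}^*$. Thus $\bar u\in\Lambda^\nu N_\chi$. Subtracting this element from $u$ leaves a solution of PBW order less than $\nu$, which is zero by the same argument.
\end{proof}

\begin{Corollary}\label{C:high}
Let $V$ be any $\g_0$-module.

{\rm(a)} The coefficients of a singular vector of degree $\nu\ge4$ generate a finite-dimensional submodule of $V$.

{\rm(b)} $\Sing_3(V)\cap(R'\otimes V)=0$.
\end{Corollary}
\begin{proof}
Part (a) follows from Lemma~\ref{L:fin}. Since $\Lambda^3N_\chi\subset R$, the lemma also applies to the system that defines the intersection in (b). If its coefficient module were non-zero, there would be a non-zero solution over a finite-dimensional irreducible module. This contradicts Theorem~\ref{T:KR}(b).
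\end{proof}

To control the action of $Y$ we use the Casimir element of the subalgebra $osp(6|2)\subset L$. The property that we need is checked directly.

\begin{Lemma}\label{L:cas}
If $w\in\Sing_\nu(V)$, then
\[
\nu Y_Vw=\big(\tfrac16\nu^2+\tfrac13(\Omega-\Omega_V)-\tfrac12(\kappa-\kappa_V)\big)w .
\]
\end{Lemma}
\begin{proof}
Let $S_l^a=\sum\ep_{lij}X^a_{ij}$ and $Z_l=x_l(E-2F)\in\g_2$. Then
\[
[S_l^a,d_k^b]=\ep^{ab}(E_{kl}-\delta_{kl}E)-2\delta_{kl}\textstyle\sum_c\ep^{bc}F_{ac},\qquad [Z_l,d_k^b]=\sum_s\ep_{kls}S^b_s .
\]
Put $\Gamma=\sum_l(d_l^+S_l^--d_l^-S_l^+-\hpt_lZ_l)$ and $\Gamma_0=\frac13\Omega-\frac12\kappa+\frac32Y^2$. In $U(L)$ we get
\begin{gather*}
[\Gamma,d_k^+]=-\textstyle\sum_ld_l^+\bE_{kl}+d_k^+(Y+h)+2d_k^-e,\qquad
[\Omega,d_k^+]=4d_k^++3\sum_ld_l^+\bE_{kl},\\
[\kappa,d_k^+]=3d_k^++2d_k^+h+4d_k^-e,\qquad [Y^2,d_k^+]=\tfrac19d_k^+-\tfrac23d_k^+Y .
\end{gather*}
So $\Gamma+\Gamma_0$ commutes with $d_k^+$. It is $\g_0$-invariant, hence it commutes with $L_-$ and acts on $M(V)$ as $1\otimes\Gamma_0$. Now use $\Gamma w=0$ and $Y=Y_V-\nu/3$ on $U_\nu\otimes V$.
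\end{proof}

\section{The description of vectors of degrees one and two.}\label{S:low}

Let $P$ be the Weyl algebra in $x_i,\pt_i$, and $Q$ the Weyl algebra in $z_a,\pt_a$. Let $P_\nu$ be the span of the monomials $x^\alpha\pt^\beta$ with $|\beta|-|\alpha|=\nu$, and define $Q_\nu$ in the same way. \emph{Left multiplication} by the $E_{ij}$ and $F_{ab}$ makes $P_\nu$ a $\gll(3)$-module and $Q_\nu$ a $\gll(2)$-module. Consider the elements
\begin{align*}
\nabla_1&=\textstyle\sum d_i^a\otimes\pt_i\pt_a&&\in U_1\otimes(P_1\otimes Q_1),\\
\nabla_2&=\textstyle\sum d_i^+d_j^-\otimes\pt_i\pt_j&&\in U_2\otimes P_2,\\
\nabla_3&=\textstyle\sum d_1^ad_2^bd_3^c\otimes\pt_a\pt_b\pt_c&&\in U_3\otimes Q_3 .
\end{align*}
These expressions are due to Kac and Rudakov [4, 6], who let them act on polynomial modules. We regard them as vectors.

Let also $\Delta^b=\sum_j d_j^b\otimes\pt_j\in U_1\otimes\CC^{3*}$. For $t\in T=\Hom_{\sll(3)}(\CC^{3*},V)$ we write $\Delta^bt$ and $\pt_jt$ in place of $t(\Delta^b)$ and $t(\pt_j)$. The algebra $\sll(2)\oplus\CC Y$ acts on $T$.

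\begin{Theorem}\label{T:one}
For every $\g_0$-module $V$, the map $\ph\mapsto\ph(\nabla_1)$ is a bijection from $\Hom_{\g_0}(P_1\otimes Q_1,V)$ onto $\Sing_1(V)$.
\end{Theorem}

\begin{Theorem}\label{T:two}
For every $\g_0$-module $V$, the semi-singular vectors of degree $2$ in $M(V)$ are the vectors
\begin{equation}\label{eq:two}
\ph(\nabla_2)+\textstyle\sum d_i^a\Delta^bt_{iab},\qquad \ph\in\Hom_{\sll(3)}(P_2,V),\quad t_{iab}\in T .
\end{equation}
The vector determines $\ph$ and the $t_{iab}$. If it is singular, then so are both summands.
\end{Theorem}

We begin with the easy direction. Formula \eqref{eq:br} shows that $\nabla_1$ is singular, because $\sum\ep_{jkl}\pt_l\pt_k=0$ and $\sum\ep^{bc}\pt_c\pt_b=0$. Writing $\nabla_2=-\sum d_j^-d_i^+\otimes\pt_i\pt_j$, we get in all coordinates
\[
e_0^-\nabla_2=\textstyle\sum_j d_j^-\otimes(x_3\pt_2\pt_1-x_3\pt_1\pt_2)\pt_j=0 .
\]
The vector $\Delta^b$ is killed by $\g_1'$ and by $\sll(3)$, so $d_i^a\Delta^b$ is semi-singular as well. The completeness of the two lists is proved in the next two sections.

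\section{Proof of Theorem~\ref{T:one}.}

\begin{Lemma}\label{L:pres}
Let $\nu\ge1$. The $\gll(3)$-module $P_\nu$ is defined by the generators $v_{j_1\dots j_\nu}=\pt_{j_1}\cdots\pt_{j_\nu}$, symmetric in the indices, and the relations $E_{il}v_{kJ}=E_{ik}v_{lJ}$, where $J$ is a string of $\nu-1$ indices. The same holds for $Q_\nu$ over $\gll(2)$. These elements generate $P_\nu$ already over $\sll(3)$.
\end{Lemma}
\begin{proof}
Consider the element $E_{i_1l_1}\cdots E_{i_rl_r}v_{j_1\dots j_\nu}$ of the abstract module, modulo shorter products. It does not change when we permute the factors, or exchange $l_r$ and $j_1$. So it is symmetric in all the $l$'s and $j$'s, and hence also in the $i$'s. This gives a spanning set indexed by the monomials of $P_\nu$. Its image in $P_\nu$ is a basis, because it has these monomials as leading terms. The last statement follows from
\begin{equation}\label{eq:E}
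\textstyle\sum_k\bE_{ks}\pt_k=\tfrac23E\pt_s .
\end{equation}
\end{proof}

The element $E$ does not lie in $\g_0$. The point of the proof is that it still acts on the coefficient module.

\begin{Lemma}\label{L:ext}
Consider a system over $\g_0$ or $\sll(3)$ with $A=S^\nu\CC^3\otimes A'$, where $\sll(3)$ acts trivially on $A'$. Suppose that its solutions form an $\sll(3)$-submodule of $A\otimes V$ for every $V$. Then its coefficient module $C$ has an endomorphism $E$ with the following property. If $E_{ij}=\bE_{ij}+\frac13\delta_{ij}E$, then the symmetrization of
\[
n_{s,J}=Ev_{sJ}-\textstyle\sum_kE_{ks}v_{kJ}
\]
over its $\nu$ indices is zero. (The index for $A'$ is omitted.)
\end{Lemma}
\begin{proof}
The operator $\Theta=\sum\bE_{ij}\otimes\bE_{ji}$ on $A\otimes C$ is a linear combination of $\Omega$, $1\otimes\Omega$ and $1$. So $\Theta w_C$ is a solution. It therefore equals $\frac{2\nu}3(1\otimes E)w_C$ for some endomorphism $E$ of $C$. Its coefficients are $\nu$ times the symmetrizations of $\sum_k\bE_{ks}v_{kJ}$, and the statement follows.
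\end{proof}

In this situation put $\alpha_{ij,J}=\sum_{k,l}\ep_{jkl}E_{il}v_{kJ}$. The relations of Lemma~\ref{L:pres} say that $\alpha=0$, and we have
\begin{equation}\label{eq:alpha}
\textstyle\sum_{i,j}\ep_{ijs}\alpha_{ij,J}=n_{s,J}.
\end{equation}

Now let $C$ be the coefficient module of $\Sing_1$, with $w_C=\sum d_k^b\otimes v_{kb}$. Lemma~\ref{L:ext} and the formula $F=\frac23E-Y$ make $C$ a $\gll(3)\oplus\gll(2)$-module. By \eqref{eq:br}, the equation $X_{ij}^aw_C=0$ reads
\[
\textstyle\sum_b\ep^{ab}\alpha_{ij,b}+\sum_k\ep_{ijk}\beta_{k,a}=0,\qquad\text{where }\ \beta_{k,a}=\sum_{b,c}\ep^{bc}F_{ac}v_{kb}.
\]
Thus $\alpha_{ij,b}$ is skew in $i,j$. By Lemma~\ref{L:ext} and \eqref{eq:alpha} it is also symmetric. So $\alpha=0$, and then $\beta=0$.

These are the defining relations of $P_1\otimes Q_1$. We get a homomorphism $P_1\otimes Q_1\to C$ with $\pt_k\pt_b\mapsto v_{kb}$. The singular vector $\nabla_1$ gives a $\g_0$-homomorphism in the opposite direction. By \eqref{eq:E} the $\pt_k\pt_b$ generate $P_1\otimes Q_1$ over $\g_0$, so the two maps are inverse to each other. \qed

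\section{Proof of Theorem~\ref{T:two}.}

If $V$ is a finite-dimensional irreducible $\sll(3)$-module, we say that a vector of $A\otimes V$ has \emph{kind} $(V,W)$ when it lies in the $W$-isotypic component. The next lemma is a version of Rudakov's computation for divergence free vector fields [11].

\begin{Lemma}\label{L:deR}
Let $V$ be an $\sll(3)$-module, $\psi\in\Hom(\CC^3,V)=\CC^{3*}\otimes V$ and $\psi_i=\psi(x_i)$. Suppose that $E_{31}\psi_3=0$ in all coordinates. Then the $\psi_i$ generate a finite-dimensional module, and $\psi$ is a sum of vectors of the kinds
\[
(\CC^3,\CC),\qquad(\CC^{3*},\CC^3),\qquad(\CC,\CC^{3*}).
\]
\end{Lemma}
\begin{proof}
The hypothesis says that $(\xi\pt)\psi(\xi)=0$ for all $\xi\in\CC^3$, $\pt\in\CC^{3*}$ with $\pt(\xi)=0$. Such pairs form an irreducible variety. So the symbol $\chi(\xi\pt)\lambda(\xi)=0$ forces $\chi=0$ or $\lambda=0$, and Lemma~\ref{L:fin} applies.

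We may now assume that $V$ is finite-dimensional and irreducible, and that $\psi$ is a highest weight vector. Then $E_{jk}\psi_i=\delta_{ik}\psi_j$ for $j<k$. Take $\xi=x_i+\tau x_j$ and $\pt=\pt_j-\tau\pt_i$. The coefficient of $\tau$ gives
\[
(E_{ii}-E_{jj})\psi_i=E_{ij}\psi_j\qquad(i\ne j).
\]
Let $i$ be the least index with $\psi_i\ne0$. Then $\psi_i$ is a highest weight vector of $V$. The right-hand side equals $\psi_i$ for $j>i$ and $0$ for $j<i$. The values $i=1,2,3$ give the three kinds.
\end{proof}

As an $\sll(2)$-module, $U_2$ is the sum of three triplets with highest vectors $d_i^+d_j^+$ and nine invariants $\sigma_{ij}=d_i^+d_j^--d_i^-d_j^+$. By Remark~\ref{R:ad} it is enough to study the semi-singular vectors $w$ in the following cases.

\medskip
{\bf Case 1:} $w=d_2^+d_3^+\psi_1+d_3^+d_1^+\psi_2+d_1^+d_2^+\psi_3$. Here
\[
e_0^-w=d_1^+E_{31}\psi_3+d_2^+E_{32}\psi_3+d_3^+(\psi_3-E_{31}\psi_1-E_{32}\psi_2).
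\]
So Lemma~\ref{L:deR} applies. The last term excludes the kind $(\CC,\CC^{3*})$. It also excludes $(\CC^3,\CC)$, for which $\psi_i=x_i$ up to a factor. The module $\CC^3$ occurs once in $\CC^{3*}\otimes\CC^{3*}$, hence $w=\sum d_i^+\Delta^+t_i$ with $t_i\in T$.

\medskip
{\bf Case 2:} $w=\sum\sigma_{ij}v_{ij}$. Put $\psi_l=\sum\ep_{lij}v_{ij}$. By \eqref{eq:e0}, $w$ is semi-singular if and only if, in all coordinates,
\begin{equation}\label{eq:S}
E_{32}(v_{1j}+v_{j1})-E_{31}(v_{2j}+v_{j2})+\delta_{j3}\psi_3=0\qquad(j=1,2,3).
\end{equation}

{\bf Subcase:} $\psi=0$. Then $v_{ij}$ is symmetric, and we apply Lemma~\ref{L:ext} to the coefficient module of this system over $\sll(3)$. Equation \eqref{eq:S} says that $\alpha_{ij,l}$ is skew in $i,j$. So $2\alpha_{ij,l}=\sum_s\ep_{ijs}n_{s,l}$ by \eqref{eq:alpha}. The symmetry of $v$ gives $\sum_j\alpha_{ij,j}=0$, that is, $n_{s,l}$ is symmetric. By Lemma~\ref{L:ext} we get $n=0$, and so $\alpha=0$. As in the previous section, the coefficient module is $P_2$. Hence $w=\ph(\nabla_2)$ for a unique $\ph$.

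{\bf Subcase:} $\psi$ arbitrary. The element $x_3^2\pt_1=-[X^-_{33},X^+_{23}+X^+_{32}]$ kills $w$. Since $[x_3^2\pt_1,d_i^a]=2\delta_{i1}X^a_{33}$, this gives
\[
E_{32}v_{11}-E_{31}v_{12}=0 .
\]
Comparing with \eqref{eq:S} for $j=1$, we get $E_{31}\psi_3=0$. Thus Lemma~\ref{L:deR} applies to $\psi$.

To split off the part found in the first subcase, we use the operator
\[
\Phi=(\Omega-\Omega_V-10)(\Omega-\Omega_V+2)-16\,\Omega_V .
\]
The vector $\nabla_2$ is invariant under the adjoint action of $\sll(3)$. So $\sll(3)$ acts on it by right multiplication of the coefficients. In $P$ we have $\Omega=E(E+3)$ and $\pt_i\pt_jE=(E+2)\pt_i\pt_j$. Hence $\Omega_V$ and $\Omega$ multiply the coefficients of $\nabla_2$ on the left by $E(E+3)$ and $(E+2)(E+5)$. It follows that $\Phi\nabla_2=0$, and $\Phi$ kills every solution with $\psi=0$.

On the three kinds of Lemma~\ref{L:deR}, $\Phi$ acts by $-36$, $-84$, $-36$. The map $w\mapsto\psi$ commutes with $\Phi$. So every solution is a sum of a vector $\ph(\nabla_2)$ and of solutions that are eigenvectors of $\Phi$ with non-zero eigenvalues. On the span of these eigenvectors $w\mapsto\psi$ is injective.

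Let $w$ be such an eigenvector, and let $V_{\rm fin}$ be the sum of the finite-dimensional $\sll(3)$-submodules of $V$. The image of $w$ in $M(V/V_{\rm fin})$ has $\psi=0$, so it vanishes. We may therefore assume that $V$ is finite-dimensional and irreducible over $\sll(3)$, and that $w\neq0$ has one of the three kinds $(V,W)$.

By \eqref{eq:S} the symmetric part of $v_{ij}$ is not zero, so $W$ occurs in $S^2\CC^3\otimes V$. This leaves only $(\CC^{3*},\CC^3)$. For this kind $\psi$ lies in a three-dimensional space. Hence $w$ is a combination of the three vectors $d_i^+\Delta^--d_i^-\Delta^+$.

\medskip
This proves \eqref{eq:two}. The operator $\Phi$ preserves $\Sing_2(V)$ and acts on the two summands by $0$ and $-84$. The twelve vectors $d_i^a\Delta^b$ are linearly independent. The remaining statements follow. \qed

\section{The complete list of singular vectors.}

Put $B=U(\sll(2))/(\kappa-3)$, a left $\sll(2)$-module. In $U_2\otimes\CC^{3*}\otimes B$ consider the three vectors
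\[
\nabla'_{i}=-d_i^+\Delta^+f+\tfrac12d_i^+\Delta^-(h+1)+\tfrac12d_i^-\Delta^+(h-1)+d_i^-\Delta^-e .
\]
We can now state the main theorem.

\begin{Theorem}\label{T:main}
Consider the following $\g_0$-modules $K$ and subspaces $\Sigma_K\subset M(K)$. The subscript of $K$ is the degree of $\Sigma_K$.
\begin{enumerate}
\item $K_1=P_1\otimes Q_1$; \ $\Sigma=\CC\nabla_1$.
\item $K_2=P_2$, with $\sll(2)$ acting trivially and $Y=\frac23E+2$; \ $\Sigma=\CC\nabla_2$.
\item $K_2'=\CC^{3*}\otimes B$, with $Y=\frac13$; \ $\Sigma=\langle\nabla_1',\nabla_2',\nabla_3'\rangle$.
\item $K_3=Q_3$, with $\sll(3)$ acting trivially and $Y=-F-2$; \ $\Sigma=\CC\nabla_3$.
\item $K_4=V(0,1;0;-\frac23)$; \ $\Sigma=\Sing_4(K_4)$, of dimension $3$.
\item $K_4'=V(0,0;2;2)$; \ $\Sigma=\Sing_4(K_4')$, of dimension $3$.
\item $K_6=V(0,0;1;1)$; \ $\Sigma=\Sing_6(K_6)$, of dimension $2$.
\end{enumerate}
For every $\g_0$-module $V$, the map $\sigma\otimes\ph\mapsto\ph(\sigma)$ is a bijection
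\[
\bigoplus_K\Sigma_K\otimes\Hom_{\g_0}(K,V)\longrightarrow\bigoplus_{\nu>0}\Sing_\nu(V).
\]
\end{Theorem}

\begin{Remark}
For finite-dimensional irreducible $V$ the list matches [5, Theorem 9.4] as follows. The vectors 1a, 1b, 7, 8 of that theorem come from $K_1$, the vectors 2, 10 from $K_2$, and 3, 4 from $K_3$. The vector 9 comes from $K_2'$. It is isolated in [5], but has an analogue for every $\sll(2)$-module with $\kappa=3$. The vectors 11, 5, 6 generate the last three spaces $\Sigma$, and they have no infinite-dimensional analogues. Indeed, if $V$ has no non-zero finite-dimensional submodule, then all singular vectors have degree at most $3$.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Degree $1$ is Theorem~\ref{T:one}. In degree $2$ we may treat the two summands of \eqref{eq:two} separately, and only the action of $\g_1''$ remains to be computed.

\medskip
1) $w=\ph(\nabla_2)$. Put $v_{ij}=\ph(\pt_i\pt_j)$, so that $w=-\sum d_j^-d_i^+v_{ij}$. By \eqref{eq:e0} and \eqref{eq:E},
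\begin{align*}
e_0w&=2f\textstyle\sum_id_i^+v_{i1}+\sum_jd_j^-(h_0v_{1j}+E_{21}v_{2j}+E_{31}v_{3j})\\
&=2\textstyle\sum_id_i^+fv_{i1}+\sum_jd_j^-\big((2-Y-h)v_{1j}+\ph(\tfrac23E\pt_1\pt_j)\big).
\end{align*}
This vanishes in all coordinates if and only if $\sll(2)$ kills the $v_{ij}$ and $Yv_{ij}=\ph((\frac23E+2)\pt_i\pt_j)$. The $\pt_i\pt_j$ generate $P_2$ over $\sll(3)$. So these conditions say that $\ph\in\Hom_{\g_0}(K_2,V)$.

\medskip
2) $w=\sum d_i^a\Delta^bt_{iab}$. Such vectors form the $\sll(3)$-module $\CC^3\otimes T^4$. It is therefore enough to consider $w=\sum d_1^a\Delta^bt_{ab}$. This is a highest weight vector for $\sll(3)$, so it is singular if and only if $e_0w=0$ in all coordinates $z_\pm$. Put $H=-Y-h-\frac23$, acting on $T$. For $t\in T$ we have
\begin{gather*}
e_0\Delta^+t=\pt_1(H-2)t,\qquad e_0\Delta^-t=-2\pt_1ft,\\
h_0\Delta^+t=\Delta^+Ht,\qquad h_0\Delta^-t=\Delta^-(H+2)t .
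\end{gather*}
The coefficients of $\Delta^+$, $\Delta^-$, $d_1^+\pt_1$, $d_1^-\pt_1$ in $e_0w$ are therefore
\begin{align*}
c_1&=Ht_{++}-2ft_{-+}, & c_2&=(H+2)t_{+-}-2t_{-+}-2ft_{--},\\
c_3&=2ft_{+-}-(H-2)t_{++}, & c_4&=2ft_{--}-(H-2)t_{-+}.
\end{align*}
The element $t=t_{+-}-t_{-+}$ does not depend on the coordinates, and $c_1+c_3=2(t_{++}+ft)$. The change $z_-\mapsto z_-+\tau z_+$ replaces $f$ by $f+\tau h-\tau^2e$, and $t_{++}$ by $t_{++}-\tau(t_{+-}+t_{-+})+\tau^2t_{--}$. Hence $c_1+c_3=0$ in all coordinates if and only if
\[
t_{++}=-ft,\quad t_{+-}=\tfrac12(h+1)t,\quad t_{-+}=\tfrac12(h-1)t,\quad t_{--}=et .
\]
With these values $c_2+c_4=(\frac13-Y)t$. If $Yt=\frac13t$, then $c_1=0$ and $c_4=\frac12(\kappa-3)t$. So the singular vectors correspond to the $t\in T$ with $Yt=\frac13t$ and $\kappa t=3t$. These $t$ form the space $\Hom_{\g_0}(K_2',V)$.

\medskip
3) $w\in\Sing_3(V)$. Let $w_R$ be the component of $w$ in $R\otimes V$, and let $v$ be one of its coefficients. By Remark~\ref{R:ad}, $d_1^+d_2^+d_3^+v$ is semi-singular. Since
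\[
e_0^-d_1^+d_2^+d_3^+v=d_2^+d_3^+E_{32}v+d_1^+d_3^+E_{31}v,
\]
this is equivalent to $v\in V^0$, where $V^0$ is the submodule of $\sll(3)$-invariants.

Consequently the image of $w$ in $M(V/V^0)$ has no $R$-component, and neither has $gw$ for $g\in\sll(3)$. Both vanish by Corollary~\ref{C:high}(b). Thus $w\in U_3^{\sll(3)}\otimes V^0$.

As a $\g_0$-module, $U_3\cong\Lambda^3\g_{-1}\oplus(\g_{-2}\otimes\g_{-1})$. Its $\sll(3)$-invariants are $R$ and the doublet $\langle\sum_i\hpt_id_i^\pm\rangle$. The doublet is excluded by Remark~\ref{R:ad}, because $e_0^-\sum\hpt_id_i^+v=-d_3^-d_3^+v$ for $v\in V^0$. We are left with the semi-singular vectors
\[
w=\textstyle\sum d_1^ad_2^bd_3^c\,v_{abc},\qquad v_{abc}\in V^0\ \text{ symmetric in }a,b,c .
\]
For them
\begin{align*}
e_0w&=\textstyle\sum_{b,c}\big(h_0d_2^bd_3^cv_{+bc}-2fd_2^bd_3^cv_{-bc}\big)\\
&=\textstyle\sum_{b,c}d_2^bd_3^c\big((-2-Y-h)v_{+bc}-2fv_{-bc}\big).
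\end{align*}
Here the commutators of $2F_{--}$ and of $-2f$ with $d_2^bd_3^c$ cancel, by the symmetry of $v$. Make $V^0$ a $\gll(2)$-module by putting $F=-Y-2$. Then $e_0w=0$ becomes $F_{--}v_{+bc}=F_{-+}v_{-bc}$. Taken in all coordinates, these are the relations of $Q_3$ from Lemma~\ref{L:pres}. So $\Sing_3(V)\cong\Hom_{\g_0}(K_3,V)$.

\medskip
4) $w\in\Sing_\nu(V)$ with $\nu\ge4$. We may assume that the coefficients of $w$ generate $V$. Then $\dim V<\infty$ by Corollary~\ref{C:high}(a). The operator on the right-hand side in Lemma~\ref{L:cas} is diagonalizable and commutes with $Y_V$. So the nilpotent part of $Y$ kills the coefficients of $w$, and hence all of $V$. Thus $V$ is completely reducible, and Theorem~\ref{T:KR}(c) gives the last three items.
\end{proof}

\section{Degenerate modules and irreducible modules.}\label{S:irr}

Let $V$ be an irreducible $\g_0$-module. Its dimension is at most countable, so $Y,\Omega,\kappa$ act on it by scalars. All submodules of $M(V)$ are therefore graded, and $M(V)$ has a unique irreducible quotient $I(V)$. The component of least degree of a non-zero submodule consists of singular vectors. Hence $M(V)$ is reducible, or \emph{degenerate}, if and only if $V$ is a quotient of one of the seven modules $K$.

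\begin{Definition}
An irreducible $\g_0$-module has \emph{type} $(m,n)\in\CC^2$ if the action of $\g_0$ extends to the algebra $P_0\otimes Q_0$, with $E=m$ and $F=n$.
\end{Definition}

This algebra is generated by $\g_0$ and $E$, so the condition depends only on the annihilator of $V$. For type $(m,n)$ a computation in the Weyl algebra gives
\[
Y=\tfrac23m-n,\quad \Omega=m(m+3),\quad \kappa=n(n+2),\quad \textstyle\sum_k\bE_{ik}\bE_{kj}=(\frac m3+2)E_{ij}\ \ (i\ne j).
\]
In particular the type is unique unless $\sll(3)V=0$. Recall also the standard isomorphism $Q_0/(F-n)\cong U(\sll(2))/(\kappa-n(n+2))$.

\begin{Theorem}\label{T:deg}
Let $V$ be any irreducible $\g_0$-module. Then $M(V)$ is degenerate if and only if $V$ has a type. For $V=V(p,q;r;y)$ this happens exactly in the following cases:
\begin{align*}
q&=0, & y&=\tfrac23p-r &&\text{or}& y&=\tfrac23p+r+2;\\
p&=0, & y&=-\tfrac23q-r-2 &&\text{or}& y&=-\tfrac23q+r;\\
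p+q&=-1, & y&=\tfrac23(q-1)-r &&\text{or}& y&=\tfrac23(q-1)+r+2 .
\end{align*}
\end{Theorem}

The two series in the last line contain no finite-dimensional module. For vectors of low degree in the highest weight case, compare [7].

\begin{proof}
We start with highest weights. In $P_0$ we have $E_{ji}E_{ij}=E_{jj}(E_{ii}+1)$ for $i\ne j$. So a highest $\gll(3)$-weight $\lambda$ satisfies $\lambda_j(\lambda_i+1)=0$ for $i<j$. It is one of
\[
(m,0,0),\qquad(-1,m+1,0),\qquad(-1,-1,m+2).
\]
Each of these weights occurs. Indeed, for any $s$ and $\mu$ there is a $P$-module with a non-zero vector that is killed by $x_i$ $(i<s)$, by $\pt_j$ $(j>s)$ and by $x_s\pt_s-\mu$, and this is a highest weight vector. In the same way the highest weights for $Q_0$ are $(n,0)$ and $(-1,n+1)$. Substituting in $y=\frac23m-n$ gives the list.

Let $V$ be a quotient of $K_1$. Precomposition with $E$ acts on $\Hom_{\g_0}(K_1,V)$, and $E(E+3)$ acts there by a scalar. So $E$ has an eigenvector. Its kernel is a $P_0\otimes Q_0$-submodule of $K_1$, hence $V$ has a type.

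The same argument shows that irreducible quotients of $K_2$ have a type $(m,-2)$, with $F_{ab}=-\delta_{ab}$. Using $F$ in place of $E$, those of $K_3$ have a type $(-3,n)$, with $E_{ij}=-\delta_{ij}$. The irreducible quotients of $K_2'$ have type $(-4,-3)$. The modules $K_4,K_4',K_6$ are in the list.

Conversely, let $V$ have type $(m,n)$. By Theorem~\ref{T:KR}(a) and the list, we may assume that $\dim V=\infty$. For $v\in V$ the map $u\mapsto(ux_iz_a)v$ is a homomorphism $K_1\to V$. Suppose that all these maps vanish. Then $(\pt_jx_i)(\pt_bz_a)V=0$ for all indices. The space $\sum\pt_bz_aV$ is a submodule, so either all $\pt_bz_a$ or all $\pt_jx_i$ act by zero.

In the first case $\sll(2)V=0$ and $n=-2$, and $u\mapsto(ux_i^2)v$ is a homomorphism $K_2\to V$. If these vanish too, then $E_{ij}^2V=0$ for all $i\ne j$. In the second case $\sll(3)V=0$ and $m=-3$, and $u\mapsto(uz_a^3)v$ is a homomorphism $K_3\to V$. If these vanish too, then $e^3V=f^3V=0$. In both situations all root vectors are nilpotent on $V$, which forces $\dim V<\infty$. So some homomorphism is non-zero.
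\end{proof}

For finite-dimensional $V$ the modules $I(V)$ were constructed in [4]. Let now $V$ be infinite-dimensional, of type $(m,n)$. We define a $\g_0$-module $\widetilde V$ and a map $V\to M(\widetilde V)$ as follows.
\begin{enumerate}
\item[(a)] If $\sll(3)V=0$ and the type can be chosen with $m=0$, we choose it so. Then $\widetilde V=K_3\otimes_{Q_0}V$ and $v\mapsto\nabla_3\otimes v$.
\item[(b)] If $\sll(2)V=0$ and $n=0$, then $\widetilde V=K_2\otimes_{P_0}V$ and $v\mapsto\nabla_2\otimes v$.
\item[(c)] If $V=\CC^3\otimes T$ for an $\sll(2)$-module $T$ and $(m,n)=(1,1)$, then $\widetilde V=K_2'\otimes_BT$ and $x_i\otimes t\mapsto\nabla_i'\otimes t$.
\item[(d)] In all other cases $\widetilde V=K_1\otimes_{P_0\otimes Q_0}V$ and $v\mapsto\nabla_1\otimes v$.
\end{enumerate}

\begin{Theorem}\label{T:con}
The module $\widetilde V$ has an irreducible quotient. For any such quotient $V'$, the above map extends to a morphism $M(V)\to M(V')$ whose image is $I(V)$.
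\end{Theorem}
\begin{proof}
The map takes values in the singular vectors, and it respects the eigenvalue of $Y$. It commutes with $\sll(3)\oplus\sll(2)$ because $\nabla_1,\nabla_2,\nabla_3$ are invariant under the adjoint action. In case (c) this follows instead from step 2) above, where $t$ was recovered from $w$ by an $\sll(2)$-equivariant map.

In cases (a), (b), (d), left multiplication by $z_a^3$, $x_i^2$, $x_iz_a$ respectively maps $\widetilde V$ to $V$. If $\widetilde V=0$, we argue as in the last proof. In (a) and (b) we get $\dim V<\infty$. In (d) either all $E_{ij}$ or all $F_{ab}$ act by zero, which is case (a) or (b). So $\widetilde V\ne0$, and this is clear in (c). Since $\widetilde V$ is finitely generated, $V'$ exists.

The coefficients of the image of $V$ generate $V'$. Hence $V$ embeds in $\Sing_\nu(V')$, where $\nu=3,2,2,1$ in the four cases, and $\dim V'=\infty$. A non-zero proper submodule of the image of $M(V)$ would contain a singular vector of degree greater than $\nu$. We show that $M(V')$ has none.

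Degrees above $3$ do not occur. In (b) and (c) we have $\sll(3)V'\ne0$, which excludes degree $3$. In (d) the module $V'$ has type $(m-1,n-1)$, and $V\subset\g_{-1}\otimes V'$. There are three possibilities to exclude.

If $V'$ is a quotient of $K_2$, then $n=-1$ by the uniqueness of the type. So $\kappa=-1$ on $V$. But $V$ is a sum of $\sll(2)$-doublets, a contradiction.

If $V'$ is a quotient of $K_2'$, then $(m,n)=(-3,-2)$. So $Y=\Omega=\kappa=0$ on $V$. As $V$ is locally finite over $\sll(3)$, we get $\sll(3)V=0$. Then $V$ also has type $(0,0)$, which is case (a).

If $V'$ is a quotient of $K_3$, then $V=\CC^3\otimes T$ and $m=1$. On $V'$ we have $Y=1-n$ and $\kappa=n^2-1$, whereas $\kappa=Y(Y+2)$ on $K_3$. This gives $n=1$, which is case (c).
\end{proof}

A module is \emph{continuous} if each of its vectors is killed by $\prod_{j\ge j_0}\g_j$ for some $j_0$. The next theorem covers all irreducible continuous weight modules, and all $L_0$-locally finite ones.

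\begin{Theorem}\label{T:all}
The map $V\mapsto I(V)$ is a bijection from the isomorphism classes of irreducible $\g_0$-modules to those of irreducible continuous $L$-modules in which $Y$ has an eigenvector.
\end{Theorem}
\begin{proof}
Such a module is graded, $N=\bigoplus_{j\in\ZZ}N_j$, with $Y=y+j/3$ on $N_j$. It suffices to show that the grading is bounded above. Then its top component $V$ is irreducible and killed by $L_+$, and $N\cong I(V)$.

By continuity and the PBW theorem, $N$ is finitely generated over the even part $\mathfrak l$ of $L$. Let $\pi:N\to\bar N$ be an irreducible quotient over $\mathfrak l$. We first show that the grading of $\bar N$ is bounded above, following Rudakov's method for $W_n$ [11, 12]. Take the least even $\rho\ge0$ for which
\[
W=\{w\in\bar N\mid\mathfrak l_{>\rho}\,w=0\}\ne0 .
\]
If $\rho=0$, then $\bar N=U(\g_{-2})U(\g_0)w$ for a homogeneous $w\in W$, and the claim holds.

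Suppose that $\rho\ge2$. Then $\g_\rho$ acts on $W$ by commuting operators with no common kernel. Assume that the surjection $\Ind_{\mathfrak l_{\ge0}}^{\mathfrak l}W=S(\g_{-2})\otimes W\to\bar N$ is not injective. Take a non-zero element of its kernel of least degree $r\ge1$ in the $\hpt_i$, with leading part $u$. Each $X\in\g_{\rho+2}$ lowers this degree, so it kills the element. Therefore
\[
\textstyle\sum_i\big(\frac{\pt}{\pt\hpt_i}\otimes[X,\pt_i]\big)u=0\qquad(X\in\g_{\rho+2}).
\]
Regard this as a system over the abelian Lie algebra $\g_\rho$. By \eqref{eq:onto}, Lemma~\ref{L:fin} applies. The coefficient module is graded and finite-dimensional, so $\g_\rho$ acts on it nilpotently. Then $\g_\rho$ has a common kernel in $W$, a contradiction.

Hence $\bar N\cong\Ind W$, and $W$ is irreducible over $\mathfrak l_{\ge0}$. All the spaces $W_{\ge j}$ are submodules, so $W$ has only one homogeneous component. This gives $\g_\rho W=0$, again a contradiction. Thus $\rho=0$.

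Now let $\bar N_j=0$ for $j>j_1$. If the $L_0$-submodule $N_{>j_1+6}$ were non-zero, we would have
\[
N=U(L_-)N_{>j_1+6}\subset U(\g_{-2})N_{>j_1}\subset\ker\pi,
\]
because $\dim\g_{-1}=6$. This is impossible.
\end{proof}

For $W_n$ the remaining irreducible continuous modules are simply induced from irreducible $L_0$-modules [11, 12], and every such induced module is irreducible. For $E(3,6)$ even the uniqueness of the maximal submodule fails.

\begin{Proposition}
There is an irreducible continuous $L_0$-module $V$ such that $\Ind_{L_0}^LV$ is decomposable.
\end{Proposition}
\begin{proof}
Let $L^{(j)}$ be the eigenspaces of $\operatorname{ad}(2E_{11}+E_{22}+E_{33}-2F)$, and let $\mathfrak n=\prod_{j>0}L^{(j)}$. This is an open subalgebra of $L_0$. Put $\omega=dx_1+x_2\,dx_3$. For $g\in\CC[[x]]$ let $\lambda(g)$ be the sum of the coefficients of $x_2^3$ and $x_3^3$.

Define $\chi(D)=\lambda(\omega(D))$ for $D\in W_3$, and $\chi=0$ on $\CC[[x]]\otimes\sll(2)$ and on the odd part. Then $\chi$ vanishes on $L^{(j)}$ for $j\ne1$, so it is a character of $\mathfrak n$. By \eqref{eq:br},
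\begin{equation}\label{eq:chi}
\chi([\theta^a,\eta^b])=-\ep^{ab}\lambda\Big(\frac{\omega\wedge\theta\wedge\eta}{dx_1\wedge dx_2\wedge dx_3}\Big).
\end{equation}
The elements $\omega^a=d_1^a+X^a_{23}$ satisfy $[\omega^a,\omega^b]=-\sum_c(\ep^{bc}F_{ac}+\ep^{ac}F_{bc})$. Together with $\sll(2)$ they span a subalgebra $\mathfrak o\cong osp(1|2)$ of $L^{(0)}$, and $\chi([\mathfrak o,L])=0$.

Let $V=\Ind_{\sll(2)+\mathfrak n}^{L_0}\chi$. Then $\Ind_{L_0}^LV=\Ind_{\mathfrak o+\mathfrak n}^LT$, where $T=\Ind_{\sll(2)}^{\mathfrak o}\CC$ and $\mathfrak n$ acts on $T$ by $\chi$. The four-dimensional module $T$ has a trivial quotient. Finite-dimensional $osp(1|2)$-modules are completely reducible, so $T$ is decomposable, and so is $\Ind_{L_0}^LV$.

It remains to prove that $V$ is irreducible. Below $\ell$ and $q$ denote linear and quadratic forms in $x_2,x_3$. We have $L_0=\mathfrak c_{-1}\oplus\mathfrak c_0\oplus\sll(2)\oplus\mathfrak n$, where $\mathfrak c_{-1}=\{\ell\pt_1\}$. The space $\mathfrak c_0$ is spanned by the $(\ell\,dx_j)^a$ with $j=2,3$, and by the fields $D=(\alpha x_1+q)\pt_1+A$ with $A$ a linear vector field in $x_2,x_3$. We claim that the pairing $\chi([\cdot,\cdot])$ between $\mathfrak c_j$ and $L^{(1-j)}$ has no kernel in $\mathfrak c_j$.

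Note that $\lambda(\ell q)=0$ for all $q$ implies $\ell=0$. This settles $\mathfrak c_{-1}$, which we pair with $x_1q\pt_1$. By \eqref{eq:chi} it also settles the odd part of $\mathfrak c_0$, which we pair with $(q\,dx_j)^b$.

Let $D$ be in the kernel. Pairing with $x_1\ell\pt_1$ gives $q=\beta x_2x_3$. Pairing with $g\pt_1$, for cubic forms $g$ in $x_2,x_3$, gives $\lambda(Ag)=\alpha\lambda(g)$. Hence $A=\frac\alpha3(x_2\pt_2+x_3\pt_3)$. Pairing with $x_3^2\pt_2$ and $x_2^2\pt_3$ gives $\beta=0$ and $\frac\alpha3-\beta=0$. The claim follows.

Give a PBW monomial of $V$ the bidegree $(r,r')$ if it has $r$ factors from $\mathfrak c_{-1}$ followed by $r'$ factors from $\mathfrak c_0$. Order the bidegrees lexicographically, and let $v\ne0$ have leading term of bidegree $(r,r')\ne(0,0)$. Take $X\in L^{(2)}$ if $r>0$, and $X\in L^{(1)}$ if $r=0$. Up to lower terms, $X-\chi(X)$ acts on the leading term as the derivation $c\mapsto\chi([X,c])$. By the claim we can choose $X$ so that the result is not zero. Repeating this step we reach the generator of $V$. Hence $V$ is irreducible.
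\end{proof}

\end{document}
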